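\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathcal B}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\U}{\mathrm U}
\newcommand{\UU}{\mathbf U}
\newcommand{\oa}{\mathfrak o}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\qin}{q^{-1}}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

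\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\title{\Large\bf Quantum Brauer duality over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Molev's quantum analog of the Brauer algebra and the divided power form of the twisted quantized enveloping algebra $\U'_q(\oa_n)$ generate the full centralizers of each other on every tensor power of the vector representation. This holds over any commutative ring and for any invertible $q$. We also give a basis and explicit generators for the kernel of the action of Wenzl's $q$-Brauer algebra, and find the complex $q$ for which the divided powers are unnecessary.
\end{abstract}

\section{Introduction}

By a theorem of Brauer~\cite{Br}, the orthogonal group $O(n)$ and the Brauer algebra generate the centralizers of each other on $(\mathbb C^n)^{\ot l}$. Versions in positive characteristic are due to De Concini and Procesi~\cite{DP} and to Doty and Hu~\cite{DH}. The kernel of the Brauer algebra action was described by Lehrer and Zhang~\cite{LZ} and by Bowman, Enyang and Goodman~\cite{BEG}.

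The enveloping algebra $\U(\oa_n)$ has a deformation $\U'_q(\oa_n)$ inside $\U_q(\gl_n)$; see Gavrilik and Klimyk~\cite{GK} and Noumi~\cite{N}. Molev~\cite[Theorem~4.2]{M} constructed an algebra $\B_l(q^n,q)$ whose action on the tensor space commutes with that of $\U'_q(\oa_n)$. Wenzl~\cite{We} introduced a closely related $q$-Brauer algebra $\Br_l$ of rank $(2l-1)!!$, which acts by the same operators, and Sartori and Tubbenhauer~\cite{ST} extended it to a category. For generic $q$, double centralizer theorems were obtained in \cite{ST} and by Cui and Shen~\cite{CS}. Also for generic $q$, Salmasian, Savage and Shen~\cite{SSS} proved that the $q$-Brauer category gives all homomorphisms between tensor modules, including the super case. They asked for the kernel, and in \cite{SSS2} they classified the submodules of this category for transcendental $q$.

In this paper we remove all restrictions on $q$ and on the ground ring. We replace $\U'_q(\oa_n)$ by its form $\UU$ generated by divided powers and by the idempotents which account for the diagonal sign matrices in $O(n)$. Our main result, Theorem~\ref{thm:main}, states that {\it for all $n$ and $l$, over any commutative ring and for any invertible $q$, the images of $\B_l(q^n,q)$ and $\UU$ on the tensor space are the centralizers of each other\/}. Both are free modules whose ranks do not depend on the ring or on $q$. In particular, roots of unity of every order are allowed in every characteristic.

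We determine the kernel in the same generality. In the $q$-Brauer category it is generated by the antisymmetrizer on $n+1$ strands (Theorem~\ref{thm:inv}). In $\Br_l$ it is zero for $l\le n$ and is generated by $n+2$ explicit elements for $l>n$ (Theorem~\ref{thm:ker}). The divided powers cannot be omitted: for $n\ge2$ and complex $q\ne\pm1$, the algebra $\U'_q(\oa_n)$ and the sign matrices generate the centralizer of $\B_l(q^n,q)$ exactly when $q^{2j}\ne1$ for $j=2,\dots,l$ (Corollary~\ref{cor:small}).

Several ingredients come from earlier work. The duality used in Section~\ref{sec:cat} is a form of that in \cite{SSS}. The divided powers are those of Bao and Wang~\cite{BW} and Berman and Wang~\cite{BeW}; their coproduct was found by Chen and Wang~\cite{CW}. Lemmas~\ref{lem:iwa} and~\ref{lem:reach} are modelled on the approximation of a coideal subalgebra by Weyl modules in \cite{BW}. Freeness of the coinvariants of based modules was proved by Bao and Song~\cite{BS} by means of canonical bases. The tableaux in Section~\ref{sec:dual} are Proctor's~\cite{P}, and related tableaux appear for $\U'_q(\oa_n)$ in Watanabe~\cite{Wa}. Straightening for the classical orthogonal group was developed by Cliff~\cite{Cl}. We prove directly the facts about $\UU$ that we need.

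\section{The $q$-Brauer algebra and category}\label{sec:cat}

Put $\Zc=\mathbb Z[q,\qin]$ and $[r]=(q^r-q^{-r})/(q-\qin)$. Throughout, $n\ge1$ and $K$ is a commutative $\Zc$-algebra. The Hecke algebra $\Hc_m$ has generators $\si_1,\dots,\si_{m-1}$, subject to the braid relations and $\si_i^2=(q-\qin)\si_i+1$, and has the standard basis $\si_w$. The antisymmetrizer
\[
A_r=\sum_{w\in\mathfrak S_r}(-q)^{-\ell(w)}\si_w
\]
satisfies $\si_iA_r=A_r\si_i=-\qin A_r$ for $i<r$.

For parabolic subalgebras $\Hc',\Hc''$ we have
\begin{equation}\label{dc}
\Hc_m=\sum_d\Hc'\si_d\,\Hc'',
\end{equation}
summed over the minimal double coset representatives. This remains true if some letters in reduced words for the $\si_d$ are inverted, since that changes $\si_d$ only by terms of smaller length. We write
\[
\theta_m=\si_{m+2}\,\si_{m+1}\,\si_{m+3}^{-1}\,\si_{m+2}^{-1}.
\]

The algebras $\B_l=\B_l(q^n,q)$ and $\Br_l$ are both generated by the $\si_i\in\Hc_l$ and an element $e$ with
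\[
e^2=[n]e,\quad \si_{l-1}e=e\si_{l-1}=qe,\quad e\si_{l-2}e=q^ne,\quad \si_ie=e\si_i\ \ (i\le l-3).
\]
For $l\le1$ both are the ground ring. For $l\ge4$ each has further relations on the last four strands. We will not need the one for $\B_l$; see \cite[Definition~2.3]{M}. Those for $\Br_l$ are $\theta e\theta e=e\theta e=e\theta e\theta$ with $\theta=\theta_{l-4}$. Wenzl's parameter is our $q^2$ and his generators are $q\si_{l-i}$ and $q^{n-1}e$. By \cite[Theorem~3.8]{We}, $\Br_l$ is spanned over $\Zc$ by $(2l-1)!!$ elements.

Now let $z$ be an indeterminate, $\delta=(z-z^{-1})/(q-\qin)$ and $\mathcal R=\Zc[z^{\pm1},\delta]\subset\mathbb Q(q,z)$.

\begin{defin}\rm
The $\mathcal R$-linear category $\Cc$ has objects $0,1,2,\dots$ and generating morphisms $\si_i:m\to m$ for $i<m$, $\be_m:m+2\to m$ and $\ga_m:m\to m+2$. Let $*$ reverse products, fix $\si_i$ and interchange $\be_m$ and $\ga_m$. The defining relations are those of the $\Hc_m$, the relations
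\begin{gather}
\be_m\si_i=\si_i\be_m\ \ (i<m),\quad \be_m\si_{m+1}=q\be_m,\quad \be_m\ga_m=\delta,\quad \be_m\si_m\ga_m=z,\label{r1}\\
\be_m\be_{m+2}\,\theta_m=\be_m\be_{m+2},\qquad \be_{m+2}\,\theta_m\ga_{m+2}=\ga_m\be_m,\label{r2}
\end{gather}
and their images under $*$.
\end{defin}

We write $\Cc(m,l)$ for the morphisms $m\to l$ and often omit subscripts. The specialization $z\mapsto q^n$, $\delta\mapsto[n]$ gives a $K$-linear category $\Cc_K$. Increasing all objects and subscripts by $p$ defines a functor $f\mapsto1^p\ot f$.

The first relation in \eqref{r2} is equivalent to
\begin{equation}\label{r3}
\be_m\be_{m+2}\,\si_{m+2}(\si_{m+1}-\si_{m+3})=0.
\end{equation}
Applying $*$, we see that $\si_{m+1}$ and $\si_{m+3}$ agree on $\si_{m+2}\ga\ga$. They also agree on $\ga\ga$, hence on $\si_{m+2}^{-1}\ga\ga$, and so $\theta_m\ga\ga=\ga\ga$. It follows that $e\mapsto\ga\be$ defines a homomorphism $\Br_l\to\Cc_K(l,l)$.

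\begin{lem}\label{lem:nf}
Each $\Cc(m,l)$ is spanned by morphisms $h\ga^a\be^ch'$ with $h\in\Hc_l$ and $h'\in\Hc_m$. The algebra $\Cc(l,l)$ is generated by the $\si_i$ and $e=\ga\be$.
\end{lem}

\Proof Take $\Hc'=\Hc''=\Hc_m\ot\Hc_2$ in \eqref{dc}, with the representatives $1,\si_m,\theta_{m-2}$. This gives $\be\Hc_{m+2}\ga\subset\Hc_m+\Hc_m\ga\be\Hc_m$. So any word can be rewritten with all the $\be$ applied before all the $\ga$, and the first claim follows from \eqref{r1}.

Let $B\subset\Cc(l,l)$ be the subalgebra generated by the $\si_i$ and $e$. The set of $x\in\Cc(l-2,l-2)$ with $\ga x\be\in B$ contains $1$. It is stable under right multiplication by the $\si_i$, and also by $e$, because $(\ga x\be)\theta(\ga\be)=\ga x(\ga\be)\be$. By induction on $l$ it is all of $\Cc(l-2,l-2)$. Now apply the first claim. \qed

Introduce the morphisms
\[
\ve_m=\be_m(\si_m\cdots\si_1)(\si_{m+1}^{-1}\cdots\si_2^{-1}):m+2\to m,\qquad \eta_m=\ve_m^*.
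\]

\begin{lem}\label{lem:eps}
For $f\in\Cc(m,l)$ we have $\ve_l(1^2\ot f)=f\ve_m$ and $(1^2\ot f)\eta_m=\eta_lf$. Moreover,
\begin{gather}
\ve_{m+1}(1\ot\eta_m)=z\qin=(1\ot\ve_m)\eta_{m+1},\label{zig}\\
\ve_m(1\ot\ve_{m+1})\si_3=\ve_m(1\ot\ve_{m+1})\si_1.\label{refl}
\end{gather}
\end{lem}

\Proof Write $\ve_m=\be_mD_m$. Then $D_m\si_{i+2}=\si_iD_m$ for $i<m$, and $D_{m+2}=\theta_mD_m$. The first identity for $f=\si_i,\be,\ga$ therefore follows from \eqref{r1} and \eqref{r2}. The second is its image under $*$.

By the braid relations, the left side of \eqref{zig} equals
\[
\be_{m+1}(\si_1^{-1}\cdots\si_m^{-1})\,\si_{m+1}\,(\si_m\cdots\si_1)\,\si_{m+2}^{-1}\ga_{m+1}=z\qin.
\]
The other half of \eqref{zig} follows by $*$. The braid relations also give $\ve_m(1\ot\ve_{m+1})=\be\be\,\si_{m+2}W\si_3^{-1}$, where
\[
W=(\si_m\cdots\si_1)(\si_{m+1}\cdots\si_2)(\si_{m+2}^{-1}\cdots\si_3^{-1})(\si_{m+3}^{-1}\cdots\si_4^{-1}).
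\]
Since $W\si_1=\si_{m+1}W$ and $W\si_3=\si_{m+3}W$, relation \eqref{refl} reduces to \eqref{r3}. \qed

By the lemma, the map
\begin{equation}\label{bend}
\Cc(m,l+1)\to\Cc(m+1,l),\qquad f\mapsto f^\flat=\ve_l(1\ot f),
\end{equation}
is bijective, with inverse $g\mapsto qz^{-1}(1\ot g)\eta_m$. Iterating it we get a bijection $\Cc(m,l)\to\Cc(l+m,0)$, $f\mapsto\wh f=\varphi_l(1^l\ot f)$. Here $\varphi_0=1$ and $\varphi_l=\varphi_{l-1}(1^{l-1}\ot\ve_{l-1})$.

We have $(f\si_j)^\flat=f^\flat\si_{j+1}$, and $(\si_jf)^\flat=\si_{j-1}f^\flat$ for $j\ge2$, while $(\si_1f)^{\flat\flat}=f^{\flat\flat}\si_1$ by \eqref{refl}. Hence for $f\in\Cc(m,l)$
\begin{equation}\label{hat}
\wh{\si_jf}=\wh f\,\si_{l-j},\qquad \wh{f\si_j}=\wh f\,\si_{l+j}.
\end{equation}
In particular, the morphism $\pi_r=\wh{A_r}\in\Cc(2r,0)$ satisfies
\begin{equation}\label{pi}
\pi_r=\varphi_r(1^r\ot A_r)=\varphi_r(A_r\ot1^r),\qquad \pi_r\si_j=-\qin\pi_r\quad(j\ne r).
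\end{equation}

\section{Twisted enveloping algebra and divided powers}

Let $V=K^n$ have basis $v_1,\dots,v_n$. We call the basis tensors of $V^{\ot m}$ {\it words\/}. The {\it weight\/} $\mu$ of a word records the multiplicities $\mu_i$ of its letters. Weights are ordered lexicographically, and $\Pi_\mu$ denotes the projection onto a weight space.

Following \cite{M}, let $\si_p$ act in the positions $p,p+1$ by
\begin{equation}\label{R}
v_i\ot v_j\mapsto
\begin{cases}
v_j\ot v_i,&i<j,\\
q\,v_i\ot v_i,&i=j,\\
v_j\ot v_i+(q-\qin)\,v_i\ot v_j,&i>j.
\end{cases}
\end{equation}
Let $\be$ and $\ga$ act in the last two positions by
\[
\be(v_i\ot v_j)=\delta_{ij},\qquad \ga(1)=\sum_iq^{n-2i+1}v_i\ot v_i.
\]
Then $e=\ga\be$ is the operator $Q_{l-1,l}$ of \cite{M}. Give $V^{\ot m}$ the product form with $(v_i,v_j)=q^i\delta_{ij}$. The $\si_p$ are self-adjoint, and the adjoint of $\be$ is $q^{-n-1}\ga$.

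The generators $t_{ij},\bar t_{ij}$ of $\U_q(\gl_n)$ act on $x\in V^{\ot m}$ by the rules
\[
\si_m\cdots\si_1(v_i\ot x)=\sum_jt_{ij}x\ot v_j,\qquad
\si_m^{-1}\cdots\si_1^{-1}(v_i\ot x)=\sum_j\bar t_{ij}x\ot v_j.
\]
The algebra $\U'_q(\oa_n)$ is generated by $s_{ij}=\sum_at_{ia}\bar t_{ja}$, and we have $s_{ii}=1$ and $s_{ij}=0$ for $i<j$. Thus
\begin{equation}\label{es}
\ve_m(v_i\ot v_j\ot x)=s_{ij}x.
\end{equation}

\begin{prop}
These operators define a representation of $\Cc_K$.
\end{prop}

\Proof The Hecke relations are standard and \eqref{r1} is a direct calculation. The proof of \cite[Proposition~4.1]{M} shows that $Qs_{ij}=\delta_{ij}Q=s_{ij}Q$ on $V\ot V$. So $\be s_{ij}=\delta_{ij}\be$ and $s_{ij}\ga=\delta_{ij}\ga$. By \eqref{es}, these are the relations \eqref{r2}. Taking adjoints gives the remaining relations. \qed

Let $\kappa_i$ act on the weight $\mu$ by $q^{\mu_i-\mu_{i+1}}$. Define $F_i$ and $G_i$ on $V$ as the matrix units $E_{i+1,i}$ and $E_{i,i+1}$. Extend them to $V\ot V^{\ot m}$ by the rule $X\mapsto X\ot1+\kappa_i^{-1}\ot X$. The operator $b_i=\qin F_i-G_i$ obeys the same rule, and $s_{i+1,i}$ acts as $(q-\qin)b_i$.

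Define polynomials in $y$ by $p_{-1}=0$, $p_0=\wt p_0=1$, $p_1=y$ and
\[
p_{r+1}=\frac{y^2+\qin[r]^2}{[r][r+1]}\,p_{r-1},\qquad \wt p_r=\frac{y\,p_{r-1}}{[r]}\qquad(r\ge1).
\]
Over $\mathbb Q(q)$, the {\it divided power\/} $b_i^{(r)}$ acts on the weight $\mu$ as $\wt p_r(b_i)$ if $\mu_i-\mu_{i+1}\equiv r\pmod 2$, and as $p_r(b_i)$ otherwise. For $\zeta\in(\mathbb Z/2)^n$, let $P_\zeta$ be the projection onto the weights congruent to $\zeta$ modulo $2$.

\begin{lem}\label{lem:div}
The operators $b_i^{(r)}$ are defined over $\Zc$ and vanish on $V^{\ot m}$ for $r>m$. On $V\ot V^{\ot m}$ we have $b_i^{(r)}=\sum E_{ac}\ot u_{ac}$, where the $u_{ac}$ are $\Zc$-linear combinations of the $b_i^{(j)}P_\zeta$, independent of $m$.
\end{lem}

\Proof On $v_a\ot V^{\ot m}$ with $a\ne i,i+1$ we have $b_i^{(r)}=1\ot b_i^{(r)}$. On $\langle v_i,v_{i+1}\rangle\ot V^{\ot m}$ the operator $b_i$ is given by the matrix
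\[
X=\begin{pmatrix}\qin y&-1\\ \qin&qy\end{pmatrix},\qquad y=b_i|_{V^{\ot m}}.
\]
Using $[r+1]\wt p_{r+1}=yp_r$ and $[r+1]p_{r+1}=y\wt p_r+\qin[r]p_{r-1}$, we find by induction on $r\ge1$ that
\[
p_r(X)=\begin{pmatrix}q^{-r}\wt p_r&-p_{r-1}\\ \qin p_{r-1}&q^r\wt p_r\end{pmatrix},\quad
\wt p_r(X)=\begin{pmatrix}q^{-r}(p_r-p_{r-2})&-\wt p_{r-1}\\ \qin\wt p_{r-1}&q^rp_r-q^{r-2}p_{r-2}\end{pmatrix}.
\]
Removing the first letter changes the parity of $\mu_i-\mu_{i+1}$. So the entries are combinations of the divided powers for the correct parity. This proves the last claim. Integrality follows by induction on $m$, since $b_i^{(r)}=0$ on $V^{\ot0}$ for $r\ge1$.

The entries of $p_{s+1}(X)$ are multiples of $p_s$. Hence, by induction, $p_{s+1}(b_i)$ kills every word with exactly $s$ letters from $\{v_i,v_{i+1}\}$. For $r>s$ the polynomial defining $b_i^{(r)}$ on such a word is divisible by $p_{s+1}$. \qed

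\begin{defin}\rm
Let $\UU_\Zc$ be the $\Zc$-algebra of operators on $\bigoplus_m(\Zc^n)^{\ot m}$ generated by all $P_\zeta$ and $b_i^{(r)}$. Set $\UU=K\ot_\Zc\UU_\Zc$.
\end{defin}

The morphisms of $\Cc$ commute with the $b_i$ and $P_\zeta$. They are therefore $\UU$-linear over $\Zc$, and hence over $K$. By Lemma~\ref{lem:div}, if a map $f$ between tensor powers is $\UU$-linear, then so is $1\ot f$.

We will use the exterior powers $\La^r=A_rV^{\ot r}$. For $I\subset\{1,\dots,n\}$ let $v_I$ be the increasing word with the letters $I$. The vectors $\om_I=A_rv_I$ with $|I|=r$ form a basis of $\La^r$. Each $\om_I$ is the sum of the rearrangements $u$ of $v_I$ with coefficients $(-q)^{-\mathrm{inv}(u)}$. Also $A_ru=(-q)^{-\mathrm{inv}(u)}\om_I$, and $A_r$ kills the words with a repeated letter.

We recall three standard facts, in which $K$ is a field; see \cite{Do}, \cite{DPS}, \cite{DJ}. Let $\Sc_m=\End_{\Hc_m}(V^{\ot m})$ be the $q$-Schur algebra and $f^\la$ the number of standard tableaux of shape $\la$.
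\begin{itemize}
\item[(S1)] $\Sc_m$ is spanned by the products $FG\,\Pi_\mu$, where $F$ and $G$ are monomials in the divided powers $F_i^{(r)}=F_i^r/[r]!$ and $G_i^{(r)}=G_i^r/[r]!$ respectively.
\item[(S2)] $V^{\ot m}$ has a filtration by Weyl modules $\Delta(\la)$, in which each partition $\la$ of $m$ with at most $n$ rows occurs $f^\la$ times. The module $\Delta(\la)$ is generated by a vector of weight $\la$ and has no greater weights.
\item[(S3)] Let $\la$ have column lengths $n\ge\al_1\ge\al_2\ge\cdots$, and put $\om_\la=\om_{\{1,\dots,\al_1\}}\ot\om_{\{1,\dots,\al_2\}}\ot\cdots$. There are standard basis elements $h_t\in\Hc_m$, indexed by the standard tableaux of shape $\la$ and independent of $n$ and $K$, such that the vectors $h_t\om_\la$ are linearly independent.
\end{itemize}

\begin{lem}\label{lem:iwa}
Let $K$ be a field and $N_\la=\sum_{\mu>\la}\UU\,\Pi_\mu\Sc_m$. Then $\Sc_m\Pi_\la\subset\UU\,\Pi_\la+N_\la$ for each weight $\la$ of $V^{\ot m}$.
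\end{lem}

\Proof We use descending induction on $\la$. By the induction hypothesis, $N_\la$ is the two-sided ideal generated by the $\Pi_\mu$ with $\mu>\la$. By (S1), modulo this ideal each $\Pi_\nu\Sc_m\Pi_\la$ is spanned by elements $F\,\Pi_\la$.

Let $F=F_{i_1}^{(r_1)}\cdots F_{i_s}^{(r_s)}$ have degree $d=\sum r_j$. Then $b_{i_1}^{(r_1)}\cdots b_{i_s}^{(r_s)}\Pi_\la$ equals $q^{-d}F\,\Pi_\la$ plus elements of spaces $\Pi_\nu\Sc_m\Pi_\la$ with $\la-\nu$ of height less than $d$. Induction on $d$ completes the proof. \qed

The passage from fields to rings rests on the following fact.

\begin{lem}\label{lem:bc}
Let $M_1\to M_2\to M_3$ be a complex of free $\Zc$-modules of finite rank which is exact after tensoring with any field. Then it is exact after tensoring with any $K$, and the image of $M_1$ is a direct summand of $M_2$.
\end{lem}

\Proof Over every field, the ranks of the two maps are at most their ranks over $\mathbb Q(q)$, and they add up to the rank of $M_2$. So both ranks are constant. A matrix of constant rank over a reduced ring has projective cokernel. Hence the images and kernels are direct summands and commute with base change. The two summands of $M_2$ are nested and have equal rank, so they coincide. \qed

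\section{Tensor invariants and the kernel}

\begin{lem}\label{lem:pi}
Let $u,u'$ be words of length $r$. Then $\pi_r(u\ot u')$ is a unit if $u$ and $u'$ are rearrangements of the same $v_I$, and is zero otherwise.
\end{lem}

\Proof By \eqref{pi}, the value depends only on $A_ru$ and $A_ru'$. Since $\pi_r$ commutes with the $P_\zeta$, it vanishes unless $u,u'$ are rearrangements of the same $v_I$. We may take $u'$ decreasing, say $u'=v_j\ot x'$. For a rearrangement $x\ot v_i$ of $v_I$ we have $i\le j$, so \eqref{es} gives
\[
\varphi_r(x\ot v_i\ot v_j\ot x')=\varphi_{r-1}(x\ot s_{ij}x')=\delta_{ij}\,\varphi_{r-1}(x\ot x').
\]
By induction, $\pi_r(v_I\ot u')=\varphi_r(\om_I\ot u')=1$. \qed

Call a partition $\la$ {\it even\/} if all its parts are even. Its column lengths then have the form $r_1,r_1,r_2,r_2,\dots$. For a standard tableau $t$ of shape $\la$ put
\[
\pi_\la=\pi_{r_1}(1^{2r_1}\ot\pi_{r_2})(1^{2r_1+2r_2}\ot\pi_{r_3})\cdots\in\Cc(|\la|,0),\qquad \pi_t=\pi_\la h_t^*.
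\]
Let $\Ic(m,l)\subset\Cc_K(m,l)$ denote the kernel of the representation.

\begin{thm}\label{thm:inv}
The map $\Cc_K(m,l)\to\Hom_\UU(V^{\ot m},V^{\ot l})$ is surjective. The morphisms $f$ with $\wh f=\pi_t$, where $t$ runs over the standard tableaux of even shape with $m+l$ boxes, form a basis of $\Cc_K(m,l)$. Those for which $t$ has more than $n$ rows form a basis of $\Ic(m,l)$. Moreover, $\Ic$ is the smallest ideal of $\Cc_K$ which contains $A_{n+1}$ and is stable under $f\mapsto1\ot f$.
\end{thm}

\Proof Suppose first that $l=0$ and $K$ is a field. By Lemma~\ref{lem:iwa}, $\Delta(\la)$ is generated over $\UU$ by its highest vector. So $\Hom_\UU(\Delta(\la),K)$ has dimension at most one, and the $P_\zeta$ show that it is zero unless $\la$ is even. By (S2), $\dim\Hom_\UU(V^{\ot m},K)$ is at most the number of our tableaux with at most $n$ rows.

Let $t$ be such a tableau, of shape $\la$. By Lemma~\ref{lem:pi} and \eqref{pi}, the functional $\pi_t$ vanishes on the weights greater than $\la$. On the weight $\la$ it is a nonzero multiple of $w\mapsto(h_t\om_\la,w)$. By (S3) these functionals are linearly independent, so they form a basis of $\Hom_\UU(V^{\ot m},K)$. Since $\UU$-linearity is a finite system of linear equations over $\Zc$, Lemma~\ref{lem:bc} shows that they form a basis for every $K$.

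For odd $m$ we have $\Cc(m,0)=0$. Let $m=2k$. By Lemma~\ref{lem:nf}, $\Cc(m,0)=\be^k\Hc_m$. By \eqref{r1} and \eqref{r3}, $\be^k$ kills the right ideal $L$ generated by the elements $\si_{2i-1}-q$ and $\si_{2i}(\si_{2i-1}-\si_{2i+1})$. By \cite[Lemma~1.5]{We}, $\Hc_m/L$ is free over $\Zc$ of rank $(m-1)!!$. This is also the number of standard tableaux of even shape with $m$ boxes.

Write $\pi_t=\be^kg_t$ with $g_t\in\Hc_m$ defined over $\Zc$. Applying the independence proved above with $n\ge k$, we see that the $g_t$ are independent in $\Hc_m/L$ over every field. So they form a $\Zc$-basis of it, and the $\pi_t$ span $\Cc(m,0)$ over $\mathcal R$. The coefficients of any linear relation between the $\pi_t$ vanish at $z=q^n$ for all $n\ge k$, and hence are zero. Thus the $\pi_t$ form a basis of $\Cc(m,0)$, and so of $\Cc_K(m,0)$.

If $t$ has more than $n$ rows, then $\pi_t$ contains the factor $A_{r_1}$ with $r_1>n$, which acts as zero. This factor lies in the ideal of $\Hc_m$ generated by $1^{m-n-1}\ot A_{n+1}$. This proves all the claims for $l=0$.

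For general $l$, formula \eqref{bend} makes sense for any linear map $f=\sum_jv_j\ot f_j$, and gives $f^\flat(v_i\ot x)=\sum_js_{ij}f_j(x)$. The matrix $(s_{ij})$ is unitriangular, so $f\mapsto f^\flat$ is injective. It preserves $\UU$-linearity. On $\Cc_K$ it is bijective, and both it and its inverse preserve every ideal stable under $f\mapsto1\ot f$. Hence all the claims reduce to the case $l=0$. \qed

Put $N=n+1$. For $0\le a\le N$ let $d_a\in\mathfrak S_{2N}$ be the product of the transpositions $(N-a+i,N+i)$, $1\le i\le a$. Define $\Phi_a\in\Cc_K(N,N)$ by $\wh{\Phi_a}=\pi_N\si_{d_a}$; it is obtained by applying the inverse of \eqref{bend} $N$ times. For example, $\Phi_0=A_N$.

\begin{thm}\label{thm:ker}
We have $\Br_l\cong\Cc_K(l,l)$. The kernel of the action of $\Br_l$ on $V^{\ot l}$ is zero if $l\le n$. If $l>n$, it is the two-sided ideal generated by the elements $1^{l-N}\ot\Phi_a$, $0\le a\le N$.
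\end{thm}

\Proof By Lemma~\ref{lem:nf} and Theorem~\ref{thm:inv}, $\Br_l$ maps onto the free module $\Cc_K(l,l)$ of rank $(2l-1)!!$. It is spanned by that many elements, so the map is an isomorphism. An even partition of $2l$ has at most $l$ rows, which settles the case $l\le n$.

Similarly, $\Ic(2N,0)=\pi_N\Hc_{2N}$. By \eqref{dc}, \eqref{hat} and \eqref{pi}, we get $\Ic(N,N)=\sum_a\Hc_N\Phi_a\Hc_N$. It therefore suffices to prove the following claim. If $M=m+l\ge2N$ and $s=\max(m,l)$, then $\Ic(m,l)$ is spanned by the morphisms
\[
g\,(1^{s-N}\ot w)\,g',\qquad w\in\Ic(N,N),\quad g\in\Cc_K(s,l),\quad g'\in\Cc_K(m,s).
\]
For $M=2N$ this is clear from \eqref{bend} and its inverse.

Let $M>2N$. Then $\Ic(M,0)=\Ic(M-2,0)\,\be\,\Hc_M$. Indeed, consider $\pi_\la$ with $r_1\ge N$. If $\la$ has more than two columns, its last factor lies in $\be^r\Hc_M$ for some $r\ge1$. Otherwise $\pi_\la=\pi_r$ with $r>N$, and $\pi_r\in\pi_{r-1}(1^{r-1}\ot\ve_{r-1})\Hc_M$ by \eqref{pi}.

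Now apply \eqref{dc} to $\Hc_{M-2}\ot\Hc_2$ and $\Hc_l\ot\Hc_m$. The braids occurring in $1^p\ot\ve$ for $p=l-2,\,l-1,\,l$ serve as representatives; we omit those which are undefined. We obtain
\[
\Ic(M,0)=\sum_p\Ic(M-2,0)\,(1^p\ot\ve)\,(\Hc_l\ot\Hc_m).
\]
By Lemma~\ref{lem:eps}, the morphisms $\wh f\,(1^p\ot\ve)$ for the three values of $p$ are, up to units, $\wh{\eta f}$, $\wh{1\ot f}$ and $\wh{f\ve}$. Hence \eqref{hat} gives
\[
\Ic(m,l)=\Hc_l\big(\eta\,\Ic(m,l-2)+1\ot\Ic(m-1,l-1)+\Ic(m-2,l)\,\ve\big)\Hc_m.
\]
We use induction on $M$. The middle term has the required form. So does the first term if $m\ge l$. If $m<l$, then $\max(m,l-2)=s-2$, and we use
\[
\eta\,g\,(1^{s-2-N}\ot w)=(1^2\ot g)(1^{s-N}\ot w)\,\eta.
\]
The last term is treated symmetrically. \qed

\section{Quantum Brauer duality}\label{sec:dual}

Let $\Ec_l\subset\Sc_l$ be the centralizer of $\B_l$ on $V^{\ot l}$. By Lemma~\ref{lem:nf} it commutes with all of $\Cc_K(l,l)$. For $l\ge2$, the map $\be$ is surjective and $\ga$ is a split injection. So each $x\in\Ec_l$ determines a unique operator $\rho(x)$ with
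\[
x\ga=\ga\rho(x),\qquad \be x=\rho(x)\be.
\]
Since $x$ commutes with $\ga\,\Cc_K(l-2,l-2)\,\be$, we have $\rho(x)\in\Ec_{l-2}$. For $l\le1$ put $\rho=0$.

For subsets of $\{1,\dots,n\}$, write $C\preceq B$ if for every $i$ the set $B$ has at most as many elements $\le i$ as $C$ has. Let a partition $\la$ of $l$ have column lengths $\al=(\al_1,\dots,\al_s)$. The module
\[
\La^\al=\La^{\al_s}\ot\cdots\ot\La^{\al_1}\subset V^{\ot l}
\]
has the basis $\om_J=\om_{J_s}\ot\cdots\ot\om_{J_1}$, where $J=(J_1,\dots,J_s)$ and $|J_p|=\al_p$. Call $J$ an {\it orthogonal tableau\/} if
\[
J_1\preceq J_2\preceq\cdots\preceq J_s\qquad\text{and}\qquad J_1^c\preceq J_2.
\]
Here $J_1^c$ is the complement of $J_1$, and missing columns are empty. Equivalently, $J$ is semistandard and, for each $i$, its first two columns contain at most $i$ entries $\le i$. Let $o_\la$ be the number of such tableaux, and put
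\[
D_l=\sum_{|\la|=l,\,l-2,\dots}o_\la^2.
\]

The irreducible constituents of the $O(n)$-module $(\mathbb C^n)^{\ot l}$ are labelled by the $\la$ with $|\la|=l,l-2,\dots$ and $\al_1+\al_2\le n$; see \cite{Wey}. The one labelled by $\la$ has dimension $o_\la$, by the branching rule for $O(n)\supset O(n-1)$; see \cite{P}. Hence $O(n)$ spans an algebra of dimension $D_l$ on this space.

\begin{lem}\label{lem:str}
Let $K$ be a field, and let $x\in\Ec_l$ be nonzero with $\rho(x)=0$. Then, on some $\La^\al$, the operator $x$ has a nonzero matrix entry indexed by two orthogonal tableaux.
\end{lem}

\Proof The inclusion $\La^{a+c}\subset\La^a\ot\La^c$, the product $\La^a\ot\La^c\to\La^{a+c}$ and the braiding $\La^a\ot\La^c\cong\La^c\ot\La^a$ are induced by elements of the Hecke algebra. So they commute with $x$ and with $\UU$ in any positions.

Suppose that $C\not\preceq B$, with $|C|=c$ and $|B|=k$, and take the least $i$ violating the condition. Let $B'$ consist of the $r$ elements of $B$ which are $\le i$, and let $C'$ consist of the elements of $C$ which are $>i$. Then $|C'|=c+1-r$. Consider the composite of an inclusion and two products
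\[
g:\La^{k-r}\ot\La^{c+1}\ot\La^{r-1}\to\La^{k-r}\ot\La^r\ot\La^{c+1-r}\ot\La^{r-1}\to\La^k\ot\La^c.
\]
Every element of $B'$ is less than every element of $C'$. Therefore
\begin{equation}\label{gar}
g(\om_{B\setminus B'}\ot\om_{B'\cup C'}\ot\om_{C\setminus C'})=(\text{unit})\,\om_B\ot\om_C+\cdots,
\end{equation}
where the other terms are multiples of $\om_{\wt B}\ot\om_{\wt C}$ with $\sum\wt B>\sum B$; here $\sum B$ is the sum of the elements of $B$.

Choose the lexicographically greatest $\al$ such that $x$ is nonzero on $\La^\al$. It exists since $\La^{(1^l)}=V^{\ot l}$. Order the $J$ lexicographically by $(\sum J_s,\dots,\sum J_1)$. We claim that if $J$ is not orthogonal, then $x\om_J$ is a combination of vectors $x\om_{\wt J}$ with $\wt J$ later than $J$.

If $J_p\not\preceq J_{p+1}$, apply \eqref{gar} to these two columns. By braiding, the source of the resulting map to $\La^\al$ is isomorphic to some $\La^{\al'}$. We have $\al'>\al$, since a new part $\al_p+1$ has appeared. So $x$ kills the image, and the claim follows.

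Suppose now that $J_1^c\not\preceq J_2$. Let $I'$ be obtained from $I$ by interchanging $i$ and $i+1$. Then $b_i\om_I$ equals $\qin\om_{I'}$ if only $i$ lies in $I$, equals $-\om_{I'}$ if only $i+1$ lies in $I$, and is zero otherwise. Hence the isomorphisms
\[
\star:\La^a\to\La^{n-a},\qquad \om_I\mapsto(-q)^{\sum I}\om_{I^c},
\]
commute with the $b_i$. By the coproduct rule, so does $\star$ applied to the last factor of a tensor product. Take $C=J_1^c$ and $B=J_2$, so that $c=n-\al_1$ and $k=\al_2$. Form the composite
\begin{multline*}
\La^{k-r}\ot\La^{r-1}\ot\La^{\al_1-1}\xrightarrow{\ \star\ }\La^{k-r}\ot\La^{r-1}\ot\La^{c+1}\\
\cong\La^{k-r}\ot\La^{c+1}\ot\La^{r-1}\xrightarrow{\ g\ }\La^k\ot\La^c\xrightarrow{\ \star^{-1}}\La^{\al_2}\ot\La^{\al_1},
\end{multline*}
and tensor it on the left with the remaining columns. The resulting map is defined over $\Zc$ and commutes with the $b_i$. It also commutes with the $P_\zeta$, because $\star$ occurs twice. So it is $\UU$-linear.

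Its source is a quotient of $V^{\ot(l-2)}$. Thus its image is that of a $\UU$-linear map $V^{\ot(l-2)}\to V^{\ot l}$. By Theorem~\ref{thm:inv} and Lemma~\ref{lem:nf}, such a map is a combination of maps $h\ga f$ with $h\in\Hc_l$. But $xh\ga=h\ga\rho(x)=0$. So $x$ kills the image, and the claim again follows from \eqref{gar}.

Consequently, every column of the matrix of $x$ on $\La^\al$ is a combination of the columns indexed by orthogonal tableaux. The same holds for the rows. Indeed, the $\si_i$ and $e$ are self-adjoint, so the adjoint $x^\dagger$ lies in $\Ec_l$, and $\rho(x^\dagger)=0$. Let $A=A_{\al_s}\ot\cdots\ot A_{\al_1}$. The form $\langle Au,Au'\rangle=(Au,u')$ on $\La^\al$ is well defined, and the $\om_J$ are orthogonal for it, with invertible squares. The operators $x$ and $x^\dagger$ are adjoint for this form. So $x^\dagger$ determines the same $\al$, and we may apply the claim to it. The submatrix indexed by orthogonal tableaux therefore has the same rank as the whole matrix. \qed

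\begin{prop}\label{prop:dim}
Over any field, $\dim\Ec_l=D_l$, and $\rho:\Ec_{l+2}\to\Ec_l$ is surjective.
\end{prop}

\Proof By Lemma~\ref{lem:str}, the kernel of $\rho$ on $\Ec_l$ has dimension at most $\sum_{|\la|=l}o_\la^2$. Hence $\dim\Ec_l\le D_l$ by induction.

For the reverse inequality, note that $\Ec_l$ is defined by linear equations over $\Zc$. So its dimension is at least its dimension over $\mathbb Q(q)$. The latter is at least the dimension of the image of $\UU$ over $\mathbb Q(q)$, which is at least that of the image over $\mathbb C$ at $q=1$. There the $b_i$ generate $\oa_n$ and the $P_\zeta$ span the same space as the diagonal sign matrices. So this last image is the span of $O(n)$ and has dimension $D_l$. All the inequalities are thus equalities, which forces $\rho$ to be surjective. \qed

Say that a word $v\in V^{\ot l}$ is {\it reached from\/} a weight $\la$ if $v=\psi(w)$, where $w$ is a vector of weight $\la$, and $\psi\in\Cc_K(|\la|,l)$ vanishes on all weights greater than $\la$.

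\begin{lem}\label{lem:reach}
Given $l$ and $\zeta$, all words in $P_\zeta V^{\ot l}$ are reached from one and the same weight $\la$.
\end{lem}

\Proof Let $\varpi_a=(1^a)$. By Lemma~\ref{lem:pi}, the empty word is reached from $2\varpi_a$ by means of $\pi_a$. Define $\psi\in\Cc_K(2a-1,1)$ by $\psi^\flat=\pi_a$, so that $\psi(w)=\sum_c\pi_a(v_c\ot w)v_c$. By the same lemma, the greatest weight on which $\psi$ is nonzero is $\varpi_a+\varpi_{a-1}$, and $\psi$ maps this weight space onto $Kv_a$. So $v_a$ is reached from $\varpi_a+\varpi_{a-1}$.

Next, let $v=\psi(w)$ and $v'=\psi'(w')$ be reached from $\la$ and $\la'$. Put
\[
\chi=(1\ot\psi)\,T\,(1\ot\psi'),
\]
where $T$ is the product of the $\si_i$ which moves the first $|\la|$ tensor factors past the others. By \eqref{R}, at each crossing the letter moving to the right either survives or is replaced by a smaller one. So for weight vectors $u,u'$, the vector $T(u\ot u')$ is a unit multiple of $u'\ot u$ plus terms whose right-hand factor has greater weight than $u$. Hence $\chi(w\ot w')$ is a unit multiple of $v'\ot v$.

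If $u\ot u'$ has weight greater than $\la+\la'$, then either $u'$ has weight greater than $\la'$ or $u$ has weight greater than $\la$. In both cases $\chi(u\ot u')=0$. Thus $v'\ot v$ is reached from $\la+\la'$.

It follows that a word of weight $\mu$ is reached from $\la(\mu)+\nu$, where $\la(\mu)=\sum_a\mu_a(\varpi_a+\varpi_{a-1})$ and $\nu$ is any even partition with at most $n$ rows. We have $\la(\mu)\equiv\mu\pmod 2$. So we may take $\la=\la(\mu)+2k(\varpi_1+\dots+\varpi_n)$ for one weight $\mu\equiv\zeta$ of $V^{\ot l}$ and sufficiently large $k$. \qed

We can now prove the duality.

\begin{thm}\label{thm:main}
Let $K$ be any commutative ring and $q\in K$ any invertible element. For all $n$ and $l$, the images of $\B_l(q^n,q)$ and $\UU$ in $\End_K(V^{\ot l})$ are the centralizers of each other. They are free $K$-modules, obtained from the corresponding algebras over $\Zc$ by extension of scalars. The first has rank $\sum f^\la$, summed over the even partitions of $2l$ with at most $n$ rows, and the second has rank $D_l$.
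\end{thm}

\Proof The statements about the centralizer of $\UU$ follow from Theorem~\ref{thm:inv} and Lemma~\ref{lem:nf}. It remains to show that $\UU$ maps onto $\Ec_l$ and that $\Ec_l$ is free.

Let $K$ be a field and $x\in\Ec_l$. By Proposition~\ref{prop:dim} there is a family $x_m\in\Ec_m$, $m\equiv l\pmod 2$, with $x_l=x$ and $\rho(x_{m+2})=x_m$. This family commutes with the generators $\si_i,\be,\ga$, and hence with all morphisms of $\Cc_K$.

Fix $\zeta$ with $P_\zeta V^{\ot l}\ne0$, take $\la$ from Lemma~\ref{lem:reach}, and put $m=|\la|$. By Lemma~\ref{lem:iwa} there is $u_\zeta\in\UU$ with $(x_m-u_\zeta)\Pi_\la\in N_\la$. Write any word $v\in P_\zeta V^{\ot l}$ as $\psi(w)$, as in Lemma~\ref{lem:reach}. The map $\psi$ is $\UU$-linear and vanishes on the weights greater than $\la$, so $\psi N_\la=0$. Therefore
\[
xv=\psi(x_mw)=\psi(u_\zeta w)=u_\zeta v.
\]
Hence $x$ is the image of $\sum_\zeta u_\zeta P_\zeta$.

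For general $K$, choose finitely many elements of $\UU_\Zc$ which span its image in $M_2=\End((\Zc^n)^{\ot l})$. They define a map $M_1\to M_2$ from a free module. Let $M_2\to M_3$ be given by the commutators with the $\si_i$ and $e$. We have shown that this complex is exact over every field. By Lemma~\ref{lem:bc}, $\UU$ maps onto $\Ec_l$ for every $K$. Moreover, $\Ec_l$ is projective of rank $D_l$ and commutes with base change.

Finally, send $x\in\Ec_l$ to the list of matrix entries of $x,\rho(x),\rho^2(x),\dots$ indexed by pairs of orthogonal tableaux of the same shape. This map $\Ec_l\to K^{D_l}$ is injective over every field, by Lemma~\ref{lem:str}. So it is an isomorphism over $\Zc$, and hence over $K$. \qed

We conclude with the algebra $\U'_q(\oa_n)$ as it appears in \cite{M}, without divided powers. Let $\Gamma$ be the group of diagonal matrices with entries $\pm1$, acting diagonally on $V^{\ot l}$.

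\begin{cor}\label{cor:small}
Let $K=\mathbb C$, $q^2\ne1$ and $n\ge2$. The algebra generated by $\U'_q(\oa_n)$ and $\Gamma$ on $V^{\ot l}$ is the centralizer of $\B_l(q^n,q)$ if and only if $q^{2j}\ne1$ for $j=2,\dots,l$. In that case the two algebras of operators are the centralizers of each other.
\end{cor}

\Proof This algebra lies in $\Ec_l$ and contains the $b_i$ and $P_\zeta$. If the condition holds, then $[l]!\ne0$, so it contains $b_i^{(r)}$ for $r\le l$. The higher divided powers act as zero by Lemma~\ref{lem:div}, and Theorem~\ref{thm:main} applies.

Otherwise $[j]=0$ for some $j\le l$. Let $v=v_1^{\ot l}$. The span of the vectors $F_{i_1}\cdots F_{i_s}v$ is a sum of weight subspaces and is stable under $\U_q(\gl_n)$ and $\Gamma$. Its component of weight $(l-j,j,0,\dots,0)$ is spanned by $F_1^jv=[j]!\,F_1^{(j)}v=0$. But $b_1^{(j)}v$ has the nonzero component $q^{-j}F_1^{(j)}v$ of this weight. So the element $b_1^{(j)}\in\Ec_l$ does not lie in the algebra. \qed

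\end{document}
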